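\documentclass[12pt,a4paper]{article}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nx}[1]{\langle #1\rangle}
\newcommand{\ui}{\mathring{u}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Fragmentation--coagulation with transport in space:\\
a short proof of classical solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Banasiak and Majozi on the local
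classical solvability of the continuous fragmentation--coagulation equation with
advection or diffusion in space and an unbounded coagulation kernel. The proof
rests on one elementary bound for the time integral of the loss term in
$L_1(\R_+,X,(1+m^r)dm)$, where $m$ is the particle mass. This bound yields the
transport--fragmentation semigroup, whether $X$ consists of integrable or of
continuous functions of position, and it reduces the nonlinear problem to a
single contraction. Analytic semigroups, interpolation spaces and moment
regularisation are not needed. The argument also removes the assumption that the
transport is independent of the mass.
\end{abstract}

\section{Introduction}

\subsection{Fragmentation and coagulation processes}

Polymer chains, aerosol droplets and plankton aggregates change in size by two
opposite mechanisms: a cluster may break into pieces, and two clusters may
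merge. The monograph \cite{BLL} surveys the resulting kinetic equations. In a
homogeneous medium, fast break-up of large clusters is known to compensate for
an unbounded coagulation rate, see \cite{Ban20} and, for clusters that also
grow, \cite{BL20}. Here we study this compensation for clusters that move in
space.

\subsection{The model}

Let $u(t,x,m)$ be the density of clusters of mass $m\in\R_+=[0,\infty)$ at the
point $x\in\Omega\subseteq\R^N$. We consider the problem
\begin{equation}\label{model}
\partial_tu=\mc T_0u-au+\mc Bu+\mc Cu,\qquad u(0)=\ui .
\end{equation}
The expression $\mc T_0$ describes advection or diffusion in $x$, with $m$ as a
parameter, $a=a(x,m)$ is the fragmentation rate, and
\begin{align*}
\mc Bu(x,m)&=\int_m^\infty b(x,m,s)a(x,s)u(x,s)\,ds,\\
\mc Cu(x,m)&=\frac12\int_0^mk(x,m-s,s)u(x,m-s)u(x,s)\,ds
-u(x,m)\int_0^\infty k(x,m,s)u(x,s)\,ds .
\end{align*}
The kernel $b$ gives the distribution of the fragments, and $k$ is the
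coagulation rate.

For diffusion, weak solutions of \eqref{model} were constructed in \cite{LM},
and strong solutions with bounded rates in \cite{Am00,AW}. The last paper treats
the density as an integrable function of $m$ with values in a space of functions
of $x$, and so do we. The work closest to ours is that of Banasiak and Majozi
\cite{BM}. They prove that the linear part of \eqref{model} generates a positive
semigroup in spaces with a sufficiently high moment \cite[Theorem~4.4]{BM}.
Their main result, \cite[Theorem~4.5]{BM}, is the local classical solvability of
\eqref{model} in spaces of functions continuous in $x$, when $k$ grows more
slowly than $a$. Later, Shindin \cite{Sh} treated mass-dependent diffusion on
$\R^N$ in Lebesgue spaces with respect to $x$, and obtained global solutions for
certain power rates. His method uses Green's function estimates and a lower
bound on the diffusion in terms of the fragmentation rate.

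The proof in \cite{BM} has several stages. The fragmentation operator is
dominated by one that is independent of $x$. The latter is shown to generate an
analytic semigroup, and its real interpolation spaces are identified. The
resulting gain of moments is passed to the whole linear problem by commuting the
dominating semigroup with the transport. Finally, \eqref{model} becomes a weakly
singular Volterra equation, whose solvability and regularity are obtained as in
\cite{BL20}. The commutation requires $\mc T_0$ to be independent of $m$, and the
removal of this restriction for diffusion is left open in \cite[Section~5]{BM}.

We replace these stages by the identity
\[
e^{-t\mu}+\int_0^t\mu e^{-s\mu}\,ds=1,
\]
applied to a loss rate $\mu(m)$ larger than $a(x,m)$. It shows that the loss
term is integrable in time, with constant one, whatever the transport and
whatever the norm in $x$. In a norm that records this time integral, the rest of
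the fragmentation operator has norm less than one, and the coagulation operator
is small on short intervals. One contraction then gives a nonnegative solution,
and the same estimates, applied to difference quotients, show that it is
classical. This proves \cite[Theorem~4.5]{BM} in full, with $\mc T_0$ now allowed
to depend on $m$ (Theorem~\ref{main} below).

The ingredients have precedents. The estimates of the kernels $b$ and $k$, and
the enlargement of the loss term to obtain positivity, follow \cite{BL20,BM}.
Passing to a loss rate independent of $x$ is the uniformisation device for
Markov chains. Miyadera perturbations were used for fragmentation in scalar
$L_1$ spaces in \cite{Ban20,BL20,LW}. Our basic bound is an elementary case of
maximal $L_1$-regularity in the spirit of \cite{DG}, and a similar pair of norms
is used for the Navier--Stokes equations in \cite{LL}. The use of difference
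quotients is modelled on \cite[Theorem~6.1.5]{Pa}. What we add is the
observation that the time-integrated bound alone carries both the linear and the
nonlinear theory. No result of \cite{BM} or \cite{BL20} is used.

Section~\ref{prelim} contains the basic bound, and Section~\ref{linear} the
generation theorem. In Section~\ref{appl} we check the hypothesis on $\mc T_0$
for advection and diffusion, and prove the main theorem.
Subsection~\ref{further} recovers the moment regularisation of \cite{BM}; it is
not used elsewhere.

\section{Mathematical preliminaries}\label{prelim}

\subsection{Spaces}

Let $\Omega$ be $\R^N$ or a bounded open set with $C^2$ boundary. By $X$ we
denote either $L_1(\Omega)$ or $C_0(\Omega)$, where the latter means
$C(\overline\Omega)$ if $\Omega$ is bounded. For $r\ge0$ and $f:\R_+\to X$, put
\[
w_r(m)=1+m^r,\qquad \nx f(m)=\|f(m)\|_X,\qquad
\|f\|_r=\int_0^\infty\nx f\,w_r\,dm,
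\]
and let $\mc X_r=L_1(\R_+,X,w_r\,dm)$, with positive cone $\mc X_{r,+}$.
Statements involving masses are meant almost everywhere. The weights satisfy
\begin{equation}\label{weights}
w_n\le2w_r\ \ (n\le r),\qquad w_{n+q}\le w_nw_q\le2w_{n+q},\qquad
w_n(m+s)\le2^n\big(w_n(m)+w_n(s)\big).
\end{equation}

We use two textbook facts. Let $Z$ generate a $C_0$-semigroup $V$ on a Banach
space $\mc Z$, and write $(V*g)(t)=\int_0^tV(t-s)g(s)\,ds$.
\begin{description}
\item[(F1)] \cite[Proposition~3.1.16]{ABHN} If $f\in\mc Z$ and
$g\in L_1(0,\tau;\mc Z)$, then $u=V(\cdot)f+V*g$ is the only continuous function
such that, for $0\le t\le\tau$,
\[
\int_0^tu\,ds\in D(Z),\qquad u(t)=f+Z\int_0^tu\,ds+\int_0^tg\,ds .
\]
\item[(F2)] (Miyadera--Voigt, \cite[Corollary~III.3.16]{EN}) Let
$P:D(Z)\to\mc Z$ be bounded in the graph norm. If, for some $\tau>0$ and
$\theta<1$, we have $\int_0^\tau\|PV(t)f\|\,dt\le\theta\|f\|$ for all
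$f\in D(Z)$, then $(Z+P,D(Z))$ generates a $C_0$-semigroup.
\end{description}
We also recall Pettis's theorem \cite[Section~1.1]{ABHN}: a function with values
in a separable Banach space is measurable if its compositions with a separating
family of bounded functionals are measurable.

\subsection{Semigroup associated with $\mc T_0$}

Our only hypothesis on the transport is the following.
\begin{description}
\item[(A1)] For each $m$, a realisation $T_{0,m}$ of $\mc T_0$ generates a
positive contraction $C_0$-semigroup $U_m$ on $X$, and $m\mapsto U_m(t)\phi$ is
measurable for all $t\ge0$ and $\phi\in X$.
\end{description}
Put $[T_0f](m)=T_{0,m}f(m)$ on
$D_r(T_0)=\{f\in\mc X_r:\ f(m)\in D(T_{0,m}),\ T_0f\in\mc X_r\}$.

\begin{lemma}\label{glue}
Let $\mu:\R_+\to[0,\infty)$ be measurable. Then
\[
[S(t)f](m)=e^{-t\mu(m)}U_m(t)f(m)
\]
defines a positive contraction $C_0$-semigroup on $\mc X_r$. Its generator is
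$T_0-\mu$ with the domain $\{f\in D_r(T_0):\mu f\in\mc X_r\}$.
\end{lemma}

\begin{proof}
The function $S(t)f$ is measurable by (A1) if $f$ is simple, and by
approximation in general. The semigroup law, positivity and contractivity are
inherited from $U_m$, and strong continuity follows by dominated convergence.
Let $J$ be the resolvent of the generator at the point $1$. The function
$U_m(t)f(m)$ is continuous in $t$ and measurable in $m$, hence jointly
measurable, so Fubini's theorem gives
\[
[Jf](m)=\int_0^\infty e^{-t(1+\mu(m))}U_m(t)f(m)\,dt
=(1+\mu(m)-T_{0,m})^{-1}f(m).
\]
Thus $u=Jf$ satisfies $\|\mu u\|_r\le\|f\|_r$ and
$T_0u=(1+\mu)u-f\in\mc X_r$. Conversely, each $u$ in the stated domain equals
$J(1+\mu-T_0)u$.
\end{proof}

Now let $\mu\ge1$, and let $\mc Y_r=\{f\in\mc X_r:\mu f\in\mc X_r\}$ with the
norm $\|\mu f\|_r$. For $\tau>0$ we introduce the Banach space
\[
E_r=C([0,\tau],\mc X_r)\cap L_1(0,\tau;\mc Y_r),\qquad
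\|u\|_{E_r}=\sup_{0\le t\le\tau}\Big(\|u(t)\|_r+\int_0^t\|\mu u(s)\|_r\,ds\Big),
\]
and abbreviate $\|g\|_{L_1\mc X_r}=\int_0^\tau\|g(s)\|_r\,ds$. The next lemma is
the basic bound.

\begin{lemma}\label{basic}
For $f\in\mc X_r$ and $g\in L_1(0,\tau;\mc X_r)$,
\begin{equation}\label{key}
\|S(\cdot)f+S*g\|_{E_r}\le\|f\|_r+\|g\|_{L_1\mc X_r}.
\end{equation}
\end{lemma}

\begin{proof}
The function $u=S(\cdot)f+S*g$ is continuous in $\mc X_r$. As the $U_m(t)$ are
contractions,
\[
\nx{u(t)}\le y(t):=e^{-t\mu}\nx f+\int_0^te^{-(t-s)\mu}\nx{g(s)}\,ds .
\]
For each fixed $m$, the function $y$ solves the scalar equation
\[
y(t)+\int_0^t\mu y(s)\,ds=\nx f+\int_0^t\nx{g(s)}\,ds .
\]
Multiply by $w_r$ and integrate over $m$.
\end{proof}

\section{Solvability of the transport--fragmentation model}\label{linear}

\subsection{The fragmentation operator}

The coefficients $a$, $b$, $k$ are measurable and nonnegative. If
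$X=C_0(\Omega)$, the model makes sense only when multiplication by $a$ and the
integrals in $\mc B$ and $\mc C$ preserve continuity in $x$. This is implicit in
\cite{BM}, and we assume it too. By dominated convergence, it holds if the
coefficients are continuous in $x\in\overline\Omega$. Measurability of the
resulting $X$-valued functions follows from Pettis's theorem. The other
hypotheses are also those of \cite{BM}.
\begin{description}
\item[(A2)] There are $M\ge1$ and nonnegative
$\alpha_1,\alpha_2\in L_{\infty,loc}([0,\infty))$ such that
\[
\alpha_1(m)\le a(x,m)\le\alpha_2(m)\le M\alpha_1(m).
\]
\item[(A3)] We have $b(x,m,s)\le\beta(m,s)$, where
$\int_0^s\beta(m,s)\,dm\le\beta_0w_l(s)$ for some $\beta_0,l\ge0$. For some
$r_0,s_0\ge0$, the family $\{z\mapsto sz^{r_0}\beta(zs,s)\}_{s\ge s_0}$ is bounded
and uniformly integrable in $L_1(0,1)$.
\end{description}
If $X=L_1(\Omega)$, then (A3) may be replaced by the following condition.
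\begin{description}
\item[(A3$'$)] We have $\int_0^sb(x,m,s)\,dm\le\beta_0w_l(s)$ and, for some
$r_1>l$,
\[
\limsup_{s\to\infty}\ \esssup_{x\in\Omega}\ s^{-r_1}\int_0^sm^{r_1}b(x,m,s)\,dm<1 .
\]
\end{description}
From now on, with a parameter $\la\ge1$, we take
\[
\mu=2\alpha_2+\la,\qquad Pf=(\mu-a)f+\mc Bf .
\]
The operator $P$ is positive, and $T_0-a+\mc B=(T_0-\mu)+P$. By (A2), the space
$\mc Y_r$ is the domain of the loss operator $f\mapsto-af$, for every $\la$. We
put $D_r=D_r(T_0)\cap\mc Y_r$, with the graph norm of $T_0-\mu$. Any other closed
operator on $D_r$ considered below has an equivalent graph norm, by the closed
graph theorem.

\begin{lemma}\label{gain}
Assume (A2) and either (A3) or (A3$\,'$). There is $r_1$ such that for every
$r\ge r_1$ there are $\theta_0\in(0,1)$ and $c\ge0$, independent of $\la$, with
\begin{equation}\label{Pest}
\|Pf\|_r\le\theta_0\|\mu f\|_r+(c+\la)\|f\|_r,\qquad f\in\mc Y_r .
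\end{equation}
If $b=0$, we can take $r_1=0$.
\end{lemma}

\begin{proof}
Assume (A3) and put
$c_r(s)=s^{-r}\int_0^sm^r\beta(m,s)\,dm=\int_0^1sz^r\beta(zs,s)\,dz$. For
$r\ge r_0$ and $0<\eta<1$,
\[
c_r(s)\le(1-\eta)^{r-r_0}c_{r_0}(s)+\int_{1-\eta}^1sz^{r_0}\beta(zs,s)\,dz .
\]
Taking first $\eta$ small and then $r$ large, we see that
$\sup_{s\ge s_0}c_r(s)\to0$ as $r\to\infty$. Let $r_1$ be any number such that
\begin{equation}\label{r1}
r_1>l,\qquad M\limsup_{s\to\infty}c_{r_1}(s)<1,
\end{equation}
and let $r\ge r_1$. Since $c_r\le c_{r_1}$ and $w_l/w_r\to0$ at infinity, there
are $\rho<1$ and $s_1$ such that
\[
\int_0^s\beta(m,s)w_r(m)\,dm\le\beta_0w_l(s)+s^rc_r(s)\le\frac\rho Mw_r(s),
\qquad s\ge s_1 .
\]
For $s\le s_1$ this integral is at most $\beta_0w_l(s_1)w_r(s)$, and $\alpha_2(s)$
is bounded. By Tonelli's theorem,
\[
\|\mc Bf\|_r\le\int_0^\infty\alpha_2(s)\nx f(s)\int_0^s\beta(m,s)w_r(m)\,dm\,ds
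\le\rho\|\alpha_1f\|_r+c\|f\|_r .
\]
Also $\|(\mu-a)f\|_r\le\|(\mu-\alpha_1)f\|_r=\|\mu f\|_r-\|\alpha_1f\|_r$, so
\begin{equation}\label{Pest2}
\|Pf\|_r\le\|\mu f\|_r-(1-\rho)\|\alpha_1f\|_r+c\|f\|_r .
\end{equation}
As $\alpha_1\ge(\mu-\la)/(2M)$, we obtain \eqref{Pest} with
$\theta_0=1-(1-\rho)/(2M)$. If $b=0$, then \eqref{Pest2} holds with $\rho=c=0$
for all $r\ge0$.

Under (A3$'$), the same computation at each fixed $x$ gives
$\|\mc Bf\|_r\le\rho\|af\|_r+c\|f\|_r$. In $L_1$ we have
$\|(\mu-a)f\|_r=\|\mu f\|_r-\|af\|_r$, and \eqref{Pest2} follows again.
\end{proof}

The threshold $r_1$ chosen in \cite[Lemma~3.2]{BM} satisfies \eqref{r1}, so we
lose none of the exponents allowed there. Put $\theta=(1+\theta_0)/2<1$ and
$\tau_0=(1-\theta_0)/(2(c+\la))$. Integrating \eqref{Pest} in time gives
\begin{equation}\label{PE}
\|Pu\|_{L_1\mc X_r}\le\theta\|u\|_{E_r},\qquad u\in E_r,\quad\tau\le\tau_0 .
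\end{equation}
Note that $\theta$ does not depend on $\la$.

\subsection{The generation result}

\begin{theorem}\label{gen}
Assume (A1), (A2) and either (A3) or (A3$\,'$), and let $r\ge r_1$. Then
$K=T_0-a+\mc B$, with the domain $D_r$, generates a positive $C_0$-semigroup $G$
on $\mc X_r$. The semigroups for different $r$ are consistent. If
$\tau\le\tau_0$, $f\in\mc X_r$ and $g\in L_1(0,\tau;\mc X_r)$, then
$u=G(\cdot)f+G*g$ is the unique solution in $E_r$ of
\begin{equation}\label{Sform}
u=S(\cdot)f+S*(Pu+g),
\end{equation}
and
\begin{equation}\label{Gest}
\|u\|_{E_r}\le(1-\theta)^{-1}\big(\|f\|_r+\|g\|_{L_1\mc X_r}\big).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{PE} and \eqref{key},
$\int_0^{\tau_0}\|PS(t)f\|_r\,dt\le\theta\|f\|_r$. Hence $K=(T_0-\mu)+P$ is a
generator by Lemma~\ref{glue} and (F2).

The same two inequalities show that $Lu=S*Pu$ has norm at most $\theta$ on $E_r$.
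So \eqref{Sform} has a unique solution $u\in E_r$, and it satisfies
\eqref{Gest}. Since $u\in L_1(0,\tau;\mc Y_r)$, we have
$\int_0^tPu\,ds=P\int_0^tu\,ds$. Thus (F1) for $S$ gives $\int_0^tu\,ds\in D_r$
and
\[
u(t)=f+K\int_0^tu\,ds+\int_0^tg\,ds,
\]
and (F1) for $G$ gives $u=G(\cdot)f+G*g$. In particular,
\begin{equation}\label{series}
G(\cdot)f=\sum_{j\ge0}L^jS(\cdot)f\quad\text{on }[0,\tau_0].
\end{equation}
The terms of this series preserve positivity and do not depend on $r$, which
proves the remaining claims.
\end{proof}

Unlike the generation results of \cite{BM} for $X=C_0(\Omega)$,
Theorem~\ref{gen} requires neither analyticity nor independence of $m$.

\subsection{Further properties of the semigroup}\label{further}

The following growth condition will also be needed in Subsection~\ref{nonlin}.
\begin{description}
\item[(A4)] There are $a_0,\gamma,m_0>0$ such that $\alpha_1(m)\ge a_0m^\gamma$
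for $m\ge m_0$.
\end{description}
The rest of this subsection plays no part in the main theorem. It shows that the
smoothing estimates of \cite[Theorems~3.2 and 3.3]{BM} also follow from
\eqref{Gest}, for transport depending on $m$. Under (A3), let
\[
\mf Kf=T_0f-\alpha_1f+\int_m^\infty\alpha_2(s)\beta(m,s)f(s)\,ds
\]
be the dominating operator of \cite{BM}.

\begin{proposition}\label{extra}
Under the assumptions of Theorem~\ref{gen}, the following hold for $t>0$, with
constants $C$ and $\omega$ independent of $t$ and $f$.
\begin{description}
\item[(a)] If (A4) holds and $\sigma\ge0$, then
$\|G(t)f\|_{r+\sigma}\le Ce^{\omega t}t^{-\sigma/\gamma}\|f\|_r$.
\item[(b)] If $T_0$ generates an analytic semigroup on $\mc X_r$, then $G$ is
analytic.
\item[(c)] If (A3) holds, then $(\mf K,D_r)$ generates a semigroup $\mf G$ with
$0\le G(t)\le\mf G(t)$. It also satisfies (a) and (b), and for $0\le\nu\le1$,
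\[
\|\mu^\nu G(t)f\|_r+\|\mu^\nu\mf G(t)f\|_r\le Ce^{\omega t}t^{-\nu}\|f\|_r .
\]
\end{description}
\end{proposition}

\begin{proof}
(a) By (A4), $w_{r+\gamma}\le C\mu w_r$. Write $G(t)f=G(t-s)G(s)f$, use that $G$
is a semigroup on $\mc X_{r+\gamma}$, and integrate over $s$. For $t\le\tau_0$,
\eqref{Gest} gives
\[
t\|G(t)f\|_{r+\gamma}\le C\int_0^t\|G(s)f\|_{r+\gamma}\,ds\le C'\|f\|_r .
\]
The semigroup law extends this to all $t$ and, through $G(t)=G(t/j)^j$, to
$\sigma=j\gamma$, $j\in\mathbb N$. H\"older's inequality gives the intermediate
values of $\sigma$.

(b) A generator $Z$ is analytic exactly when $z(z-Z)^{-1}$ is bounded on some
right half-plane \cite[Section~3.7]{ABHN}. This holds for $Z=T_0-\mu$, because
$S$ is a product of two commuting analytic semigroups. As in Lemma~\ref{glue},
$\nx{(z-Z)^{-1}f}\le\nx f/(\operatorname{Re}z+\mu)$. So \eqref{Pest} gives
$\|P(z-Z)^{-1}\|\le\theta$ for large $\operatorname{Re}z$, and the Neumann series
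transfers the resolvent bound to $K$.

(c) The proof of Lemma~\ref{gain} establishes \eqref{Pest} for the operator
$\mf P=\mf K-(T_0-\mu)\ge P$. Hence everything proved for $K$ applies to $\mf K$.
It also applies to the scalar version of $\mf K$, with $X=\R$ and $T_0=0$; call
the corresponding semigroup $V$. Comparing the series \eqref{series} term by
term, we get $G(t)\le\mf G(t)$ and
\[
\nx{G(t)f}\le V(t)\nx f,\qquad\nx{\mf G(t)f}\le V(t)\nx f .
\]
By (b), $V$ is analytic, and the domain of its generator is that of $\mu$. This
gives the estimate for $\nu=1$, and H\"older's inequality gives the rest.
\end{proof}

The hypothesis of (b) holds if the $U_m$ are analytic with bounds uniform in $m$,
for instance for diffusion independent of $m$. We make no claim about analyticity
without such uniformity. If mass is conserved, that is,
$\int_0^smb(x,m,s)\,dm=s$, then by H\"older's inequality (A3$'$) holds for every
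$r_1>\max\{1,l\}$ once it holds for one. So (a) covers the whole range of
exponents in \cite[Theorem~3.2]{BM}.

\section{Applications}\label{appl}

To apply Theorem~\ref{gen} to the operators considered in \cite{BM}, we only have
to verify (A1).

\subsection{Advection--fragmentation equation}\label{adv}

Let $\Omega=\R^N$ and $\mc T_0u=-\boldsymbol\omega(x,m)\cdot\nabla_xu$. We assume
that $\boldsymbol\omega$ is continuous, Lipschitz in $x$ uniformly in $m$, and,
if $X=L_1(\R^N)$, divergence-free in $x$. Its flow $\Phi(t,x,m)$ is jointly
continuous, and
\[
U_m(t)\phi=\phi(\Phi(-t,\cdot,m))
\]
defines a group of positive isometries of $X$. Let $\phi\in C_c(\R^N)$. Then
$\phi(\Phi(-t,x,m))$ is jointly continuous, and its support in $x$ stays in a
compact set when $(t,m)$ does. Hence $(t,m)\mapsto U_m(t)\phi$ is continuous in
$X$. By density this holds for all $\phi\in X$, and (A1) follows.

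\subsection{Diffusion--fragmentation equation}\label{diff}

Let $\Omega$ be bounded and $\mc T_0u=\nabla_x\cdot(d(x,m)\nabla_xu)$, with the
homogeneous Neumann condition. We assume that
$m\mapsto d(\cdot,m)\in C^1(\overline\Omega)$ is measurable and that
$d(\cdot,m)>0$ on $\overline\Omega$. For fixed $m$, it is classical that this
operator generates positive contraction $C_0$-semigroups on $L_1(\Omega)$ and on
$C(\overline\Omega)$, see \cite{Am83} and \cite[Chapter~4]{Fa}. On
$C(\overline\Omega)$ both agree with the $L_2$ semigroup of the form
$\int_\Omega d\,\nabla\phi\cdot\nabla\psi\,dx$ on $W_2^1(\Omega)$.

By the Lax--Milgram lemma, the $L_2$ resolvent at each positive point depends
continuously, in operator norm, on the positive coefficient
$d\in C(\overline\Omega)$. So, for $\phi,\psi\in C(\overline\Omega)$ and $t>0$,
the function
\[
m\mapsto\int_\Omega\psi\,U_m(t)\phi\,dx
=\lim_{j\to\infty}\int_\Omega\psi\,\big(I-\tfrac tjT_{0,m}\big)^{-j}\phi\,dx
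\]
is measurable. Such $\psi$ separate the points of $X$, and such $\phi$ are dense
in $X$. Thus (A1) follows from Pettis's theorem.

\subsection{Transport--fragmentation--coagulation equation}\label{nonlin}

Now let $X=C_0(\Omega)$. We assume (A1)--(A4) and
\begin{description}
\item[(A5)] $k(x,m,s)\le k_0w_q(m)w_q(s)$ for some $k_0>0$ and $0\le q<\gamma$.
\end{description}
Fix $p\ge r_1$ and put $r=p+q$. We choose $\theta_0$ and $c$ in \eqref{Pest}, and
hence $\theta$ and $\tau_0$, to serve for both exponents $p$ and $r$. Since
$q<\gamma$, for every $\e>0$ there is $c_\e$ such that
\begin{equation}\label{sub}
w_q\le\e\alpha_2+c_\e .
\end{equation}
In particular, $\mc Y_n$ is continuously embedded in $\mc X_{n+q}$ for each $n$.

\subsubsection{Estimates for the coagulation operator}

Let $Q$ be the symmetric bilinear map with $Q(f,f)=\mc Cf$.

\begin{lemma}\label{coag}
The map $Q:\mc X_r\times\mc X_r\to\mc X_p$ is bounded. There is $\delta(\tau)$,
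independent of $\la$ and tending to $0$ as $\tau\to0$, such that
\begin{equation}\label{Qest}
\|Q(u,v)\|_{L_1\mc X_n}\le\delta(\tau)\|u\|_{E_r}\|v\|_{E_n},\qquad n\in\{p,r\}.
\end{equation}
For $n=p$, it suffices that $u\in C([0,\tau],\mc X_r)$, and $\|u\|_{E_r}$ can be
replaced by $\sup_t\|u(t)\|_r$.
\end{lemma}

\begin{proof}
The norm of $X$ is submultiplicative. So, by (A5), Tonelli's theorem and
\eqref{weights},
\begin{align*}
\|Q(f,g)\|_n&\le\frac{k_0}2\int_0^\infty\!\!\int_0^\infty
\big(w_n(m+s)+w_n(m)+w_n(s)\big)w_q(m)w_q(s)\nx f(m)\nx g(s)\,dm\,ds\\
&\le C\big(\|f\|_{n+q}\|g\|_q+\|f\|_q\|g\|_{n+q}\big).
\end{align*}
As $q\le r=p+q$, this gives
\[
\|Q(f,g)\|_p\le C\|f\|_r\|g\|_r,\qquad
\|Q(f,g)\|_r\le C\big(\|f\|_{r+q}\|g\|_r+\|f\|_r\|g\|_{r+q}\big).
\]
By \eqref{weights} and \eqref{sub},
$\int_0^\tau\|v(t)\|_{n+q}\,dt\le(\e+c_\e\tau)\|v\|_{E_n}$. Integrating the last
two bounds in time, we obtain the claims with
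$\delta(\tau)=2C\inf_{\e>0}(\e+c_\e\tau)$.
\end{proof}

\subsubsection{Solvability of the full equation}

A \emph{mild solution} of \eqref{model} on an interval $I$ starting at $0$ is a
function $u\in C(I,\mc X_r)$ such that
\begin{equation}\label{mild}
u=G(\cdot)\ui+G*\mc Cu\quad\text{in }\mc X_p .
\end{equation}
This makes sense, since $\mc Cu\in C(I,\mc X_p)$ by Lemma~\ref{coag}. By (F1),
it means that $\int_0^tu\,ds\in D_p$ and
\begin{equation}\label{integrated}
u(t)=\ui+K\int_0^tu\,ds+\int_0^t\mc Cu\,ds,\qquad t\in I .
\end{equation}
In \cite{BM}, a multiple of $w_qu$ is subtracted from $Ku$ and added to $\mc Cu$
before \eqref{mild} is written down. The two terms cancel in
\eqref{integrated}, so the notion of solution is the same.

\begin{theorem}\label{main}
Let $X=C_0(\Omega)$, assume (A1)--(A5), and let $p\ge r_1$, $r=p+q$ and
$\ui\in\mc X_{r,+}$.
\begin{description}
\item[(a)] Problem \eqref{model} has a unique mild solution $u$ on a maximal
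interval $I=[0,\tau_{\max})$. It is nonnegative. If $\tau_{\max}<\infty$, then
$\|u(t)\|_r\to\infty$ as $t\to\tau_{\max}$.
\item[(b)] If also $\ui\in D_p$, then
\[
u\in C(I,\mc X_r)\cap C^1((0,\tau_{\max}),\mc X_r)\cap C^1(I,\mc X_p)\cap C(I,D_p),
\]
and \eqref{model} holds in $\mc X_p$ for every $t\in I$.
\end{description}
In particular, this is true for the advection and diffusion operators of
Subsections~\ref{adv} and \ref{diff}, whether or not they depend on $m$.
\end{theorem}

\begin{proof}
\emph{Step 1. Local existence.} Let $R_0>0$ and $\|\ui\|_r\le R_0$, and put
$R=2R_0/(1-\theta)$. Using \eqref{sub}, choose $\la\ge1$ so that
$2k_0Rw_q\le\alpha_2+\la$. Then choose $\tau\le\tau_0$ so that
$\delta=\delta(\tau)$ satisfies
\[
\kappa:=\theta+2\delta R<1 .
\]
These choices depend on $\ui$ only through $R_0$. On the closed set
$\mc U=\{u\in E_r:\ u\ge0,\ \|u\|_{E_r}\le R\}$ consider the map
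\[
\Psi u=S(\cdot)\ui+S*(Pu+Q(u,u)).
\]
For $u\in\mc U$ we have
\[
\int_0^\infty k(x,m,s)u(t,x,s)\,ds\le2k_0Rw_q(m)\le\alpha_2(m)+\la
\le\mu(m)-a(x,m).
\]
So $(\mu-a)u$ dominates the only negative term of $Q(u,u)$, and $\Psi u\ge0$.
Next, $Q(u,u)-Q(v,v)=Q(u+v,u-v)$. Hence, for $u,v\in\mc U$, the bounds
\eqref{key}, \eqref{PE} and \eqref{Qest} give
\[
\|\Psi u\|_{E_r}\le R_0+\theta R+\delta R^2\le R,\qquad
\|\Psi u-\Psi v\|_{E_r}\le\kappa\|u-v\|_{E_r}.
\]
Thus $\Psi$ has a fixed point in $\mc U$. By Theorem~\ref{gen} with $g=\mc Cu$,
it is a mild solution on $[0,\tau]$.

\smallskip
\emph{Step 2. Uniqueness and continuation.} If $u$ and $v$ are mild solutions on
a compact interval with the same initial value, then $u-v=G*Q(u+v,u-v)$. By
Theorem~\ref{gen} in $\mc X_p$ and Lemma~\ref{coag}, for small $\tau'$ the
difference belongs to the space $E_p$ over $[0,\tau']$, and
\[
\|u-v\|_{E_p}\le(1-\theta)^{-1}\delta(\tau')\sup_t\|u(t)+v(t)\|_r\,\|u-v\|_{E_p}.
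\]
So $u=v$ on $[0,\tau']$ when $\tau'$ is small enough, and repeating this with the
same $\tau'$ gives $u=v$ everywhere. The local solutions therefore join into a
unique maximal one, which is nonnegative. Their lifespan depends only on $R_0$,
so $\liminf_{t\to\tau_{\max}}\|u(t)\|_r<\infty$ is impossible if
$\tau_{\max}<\infty$. This proves (a).

\smallskip
\emph{Step 3. Differentiability propagates.} Let $n\in\{p,r\}$. We claim that if
$u$ has a right derivative in $\mc X_n$ at some $t_0\in I$, then
\begin{equation}\label{claim}
u\in C^1([t_0,\tau_{\max}),\mc X_n),\qquad
u'\in L_{1,loc}([t_0,\tau_{\max}),\mc Y_n).
\end{equation}
Fix $t_1\in(t_0,\tau_{\max})$, let $R_0$ bound $\|u\|_r$ on $[0,t_1]$, and take
$R$, $\la$, $\tau$ from Step~1. By Step~2, for $0\le h\le t_1-t_0$ the translate
$u_h=u(t_0+h+\cdot)$ is the fixed point in $\mc U$ with the initial value
$u(t_0+h)$. Subtracting the equations for $u_h$ and $u_0$, we obtain
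\begin{equation}\label{dq}
(I-\Lambda_h)(u_h-u_0)=S(\cdot)\big(u(t_0+h)-u(t_0)\big),\qquad
\Lambda_hv:=S*\big(Pv+Q(u_h+u_0,v)\big).
\end{equation}
By \eqref{key}, \eqref{PE} and \eqref{Qest}, on both $E_p$ and $E_r$ we have
\[
\|\Lambda_h\|\le\kappa<1,\qquad
\|\Lambda_h-\Lambda_0\|\le\delta\|u_h-u_0\|_{E_r}.
\]
The first bound and \eqref{dq} show that $u_h\to u_0$ in $E_r$ as $h\to0^+$. The
second then shows that $(I-\Lambda_h)^{-1}\to(I-\Lambda_0)^{-1}$ in operator norm
on $E_n$. Dividing \eqref{dq} by $h$, we conclude that $(u_h-u_0)/h$ converges in
$E_n$ to some $v$. Integration over $[0,t]$ gives, in the limit,
\[
u(t_0+t)=u(t_0)+\int_0^tv(s)\,ds,\qquad0\le t\le\tau .
\]
So the regularity in \eqref{claim} holds on $[t_0,t_0+\tau]$. We can restart from
$t_0+\tau/2$ with the same $\tau$, and we pass $t_1$ after finitely many steps.
As $t_1$ was arbitrary, \eqref{claim} follows.

\smallskip
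\emph{Step 4. Classical solutions.} Let $\ui\in D_p$. Since
$\mc Cu\in C(I,\mc X_p)$, formula \eqref{mild} shows that $u$ has the right
derivative $K\ui+\mc C\ui$ in $\mc X_p$ at $0$. By Step~3 with $n=p$, we have
$u\in C^1(I,\mc X_p)$, and $u'$ is locally integrable in
$\mc Y_p\hookrightarrow\mc X_r$. By Lebesgue's differentiation theorem,
$u(t)=\ui+\int_0^tu'\,ds$ is then differentiable in $\mc X_r$ at almost every
$t$. Step~3 with $n=r$, applied at such points arbitrarily close to $0$, gives
$u\in C^1((0,\tau_{\max}),\mc X_r)$.

Finally, $K$ is closed in $\mc X_p$, so we can differentiate \eqref{integrated}.
This gives $u(t)\in D_p$ and $Ku=u'-\mc Cu\in C(I,\mc X_p)$, which completes the
proof of (b).
\end{proof}

\begin{remark}
The hypotheses (A3) and (A4) entered the proof only through \eqref{Pest}, for the
exponents $p$ and $r$, and through \eqref{sub}. Hence (A4) can be dropped if
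$q=0$, and every $p\ge0$ is allowed if $b=0$. These two cases give
\cite[Corollaries~4.2 and 4.3]{BM}.
\end{remark}

\section{Conclusion}

The generation theorem and the local classical solvability theorem of \cite{BM}
both follow from the bound \eqref{key}. This bound uses only that the transport
is contractive for each mass. Advection and diffusion can therefore be treated
together, and both may depend on the mass. We have not addressed global
existence, for which we refer to \cite{Sh} in the diffusive case. Nor have we
addressed the borderline growth $q=\gamma$, where \eqref{sub} may fail for small
$\e$ and the coagulation term need not be small on short intervals.

\end{document}
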